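# AC Knuth–Bendix constraint solving is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the existential theory of terms modulo associativity and commutativity (AC), ordered by an AC-compatible Knuth–Bendix order, is decidable and NP-complete. This holds for the orders of Steinbach, of Korovin and Voronkov, and of Yamada, Winkler, Hirokawa and Middeldorp, for every total precedence and admissible weight function. The obstacle is that the weight of a sum is bilinear in unknown multiplicities and unknown weights, which leads to inequalities $x\le yz$. Givan, McAllester, Witty and Kozen conjectured that linear arithmetic with such inequalities is in NP. We refute this by proving it NEXPTIME-complete, and deduce that two subsorts make AC Knuth–Bendix constraints NEXPTIME-hard. Finally, orientability for Steinbach's order, conjectured to be in P, is NP-complete.

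## 1. Introduction

Ordered deduction needs to know whether a combination of inequalities between terms has a ground solution. The best previous results for the standard orders are as follows.

- For the Knuth–Bendix order (KBO) without AC symbols, the problem is NP-complete (Korovin and Voronkov [10]).
- With AC symbols, Comon, Nieuwenhuis and Rubio [4] proved decidability for an order based on the recursive path order. Godoy and Nieuwenhuis [8] gave NP algorithms for certain orders for abelian semigroups, monoids and groups.
- AC-compatible KBOs were defined by Steinbach [15], by Korovin and Voronkov [11], and by Yamada, Winkler, Hirokawa and Middeldorp [16]. The last paper shows that two terms can be compared in polynomial time in these orders, and that orientability is NP-complete for the latter two.

To our knowledge, even the decidability of constraint solving for AC-compatible KBOs was open.

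A *constraint* is a Boolean combination of atoms $s=_{AC}t$, atoms $s\succ t$, and linear inequalities between weights of terms. Variables range over ground terms. As in [10], the signature and the order are fixed.

**Theorem 1.** *Let $\succ$ be the order KV of [11] or the order ACKBO of [16], over a finite signature with any positive number of AC symbols, with a total precedence and admissible weights. A unary symbol of weight zero and subterm coefficients are allowed. Every satisfiable constraint has a solution represented by a directed acyclic graph (DAG) of polynomial size, and satisfiability is NP-complete.*

Steinbach's order is the case of ACKBO in which AC symbols are minimal [16, §5], so it is covered too. Theorem 1 also puts in coNP the best possible extension of these orders to non-ground terms, defined by "$s\sigma\succ t\sigma$ for all ground $\sigma$".

The orders compare both the number of summands of a sum and the summands themselves. A direct translation into arithmetic therefore produces *prequadratic systems*: linear constraints over $\mathbb N$ together with inequalities $x\le yz$. Givan, McAllester, Witty and Kozen [7] placed their satisfiability in NEXPTIME and conjectured that it is in NP. Raya, Hamza and Kunčak [14] obtained NP for inequalities $x\le y^k$ and left the conjecture open. The conjecture is false.

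**Theorem 2.** *Satisfiability of prequadratic systems is NEXPTIME-complete, and hence not in NP. For a fixed order as in Theorem 1, constraints with membership predicates for two subsorts are NEXPTIME-hard.*

Lastly, we refute the conjecture in [16, §6], unless P = NP.

**Theorem 3.** *Orientability for Steinbach's order is NP-complete, even for ground rewrite systems with one AC symbol.*

## 2. Preliminaries

### The orders

In Sections 2 and 3, a *term* outside a constraint is a ground term modulo AC. The signature $F$ contains a constant. Symbols that are not AC are called *free*. Weights are given by
$$w(h(t_1,\dots,t_r))=w(h)+\sum_i sc(h,i)\,w(t_i).$$
Here $w(h)\in\mathbb N$, constants have positive weight, and the coefficients $sc(h,i)$ are positive integers, equal to 1 for AC symbols. Admissibility means that a unary symbol of weight 0 is greatest in the precedence.

For an AC symbol $f$, an *$f$-summand* is a term whose root is not $f$. It is *big* if its root is above $f$ in the precedence, and *small* otherwise. Each term $t$ is the $f$-sum of a unique nonempty multiset $\nabla_f(t)$ of $f$-summands, and
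$$w(t)+w(f)=\sum_{u\in\nabla_f(t)}(w(u)+w(f)).$$

The *key* of $t$ is the pair $(w(t),\mathrm{root}(t))$. Terms are first compared by their keys, lexicographically. If the keys agree and the root is free, the arguments are compared lexicographically. If the keys of $s,t$ agree and the root is an AC symbol $f$, then $S=\nabla_f(s)$ and $T=\nabla_f(t)$ are compared in three stages. The first stage without a tie decides.

1. Compare the multisets of big summands. ACKBO compares the summands by $\succ$, whereas KV compares only their keys.
2. Compare $|S|$ with $|T|$.
3. Compare $S$ with $T$ in the multiset extension of $\succ$.

For ACKBO, [16] uses only the small summands at stage 3. This is equivalent, because the big ones are then equal. Both orders are total and well-founded [11, 16].

Let $\ell(u)$ be the smallest term with the same key as $u$, and call $u$ *least* if $u=\ell(u)$. Put $\pi(u)=u$ for ACKBO and $\pi(u)=\ell(u)$ for KV. In both orders, stage 1 compares the $\pi$-images of the big summands.

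Let $\iota$ be the unary symbol with weight 0 and coefficient 1, if there is one. Every term is uniquely $t=\iota^k(t^\circ)$ with $\mathrm{root}(t^\circ)\ne\iota$. We call $k$ its *height* and $t^\circ$ its *core*. Terms of equal weight are ordered first by height and then by core. The arguments of a core are strictly lighter than the core.

### Two lemmas

A solvable system of linear constraints over $\mathbb N$ has a solution of polynomial bit length [6]. We also need the following standard decomposition.

**Lemma 4.** *Fix finitely many linear forms on $\mathbb Z^d$ with integer coefficients in $[-2,2]$. Every $v\in\mathbb N^d$ is a sum of nonzero vectors $g\in\mathbb N^d$, called pieces, with entries at most $(2d)^d$, such that for each form $\lambda$ the value $\lambda(g)$ is zero or has the sign of $\lambda(v)$.*

*Proof.* The nonnegative real vectors satisfying the sign conditions form a pointed cone. By Cramer's rule, its extreme rays have integer generators with entries at most $(d-1)!\,2^{d-1}$. By Carathéodory's theorem, $v=\sum\alpha_i r_i$ for at most $d$ generators $r_i$ and reals $\alpha_i\ge0$. Take $\lfloor\alpha_i\rfloor$ copies of each $r_i$, together with the remainder if it is nonzero. ∎

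**Lemma 5.** *There are positive integers $p,C$, depending only on the order, with the following properties.*

*(a) If a term has key $(x,h)$ with $x>C$, then there are terms with keys $(x-p,h)$ and $(x+p,h)$.*

*(b) Suppose there are $r$ distinct terms with key $(x,h)$, where $h\neq\iota$. Suppose that either $y=x$, or $x,y>C+pr$ and $y\equiv x\pmod p$. Then there are $r$ distinct terms with key $(y,h)$ and DAG size polynomial in $r+\log y$.*

*Proof.* Fix an AC symbol $+$, a constant $c$, and a $+$-summand $c_1$, with $c_1\ne c$ unless $F=\{+,c\}$. Let $\alpha=w(c)+w(+)$ and $\beta=w(c_1)+w(+)$. A *block* consists of $\beta$ copies of $c$ or $\alpha$ copies of $c_1$. Adding a block to a sum adds $\alpha\beta$ to its weight.

Let $p=\alpha\beta\prod_h sc(h,1)$, where $h$ ranges over the nonconstant symbols. For each such $h$ and each residue modulo $p$ that occurs as the weight of a term with root $h$, fix a lightest such term. Let $C$ bound the weights of these terms and of all constants.

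We can add $kp$ to the weight of a fixed term $h(t_1,\dots)$ by adding $kp/(\alpha\beta\,sc(h,1))\ge k$ blocks to $t_1$. By repeated doubling, the result has DAG size $O(\log(k+2))$. If $c_1\ne c$, varying the number of blocks of each kind gives at least $k+1$ distinct terms. If $F=\{+,c\}$, then $r\le1$. This proves (a), and also (b) when $x>C+pr$.

It remains to treat $y=x\le C+pr$. A term without $\iota$ has size linear in its weight, which settles the case where $\iota$ does not exist. If $h$ is a constant, then $r\le 1$. Otherwise, delete every $\iota$ from one term with key $(x,h)$, and insert $\iota^i$ above one occurrence of a constant, for $i=0,\dots,r-1$. ∎

## 3. Proof of Theorem 1

NP-hardness is immediate, since atoms $x=_{AC}c$ can serve as propositional variables.

A solution given as a DAG can be checked in polynomial time. Weights have polynomially many bits, each $\nabla_f(t)$ is a list of nodes with binary multiplicities, and all pairs of nodes can be compared by dynamic programming. So it suffices to prove that small solutions exist.

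Let $\sigma$ solve a constraint $\varphi$ of size $n$. Below, *polynomial* means at most $n^{O(1)}$ and *exponential* means at most $2^{n^{O(1)}}$.

We first extract polynomially many comparisons that explain why $\sigma$ is a solution. We then change the summands so that each has either bounded weight or exponential multiplicity. This makes the remaining conditions linear. Processing weights downwards and shortening $\iota$-towers are ideas from [10]. The central new step is Proposition 6.

### 3.1 The comparisons that matter

Let $U$ be the set of values under $\sigma$ of the subterms of $\varphi$. A weight is *active* if it lies in $w(U)$.

Start with $E=U$ and an empty set $P$ of pairs. For each active weight $x$, in decreasing order, do the following.

1. Add to $E$ all least terms of weight $x$.
2. Add to $P$ each pair $(s,t)$, with $s\succ t$, of consecutive members of $E$ of weight $x$.
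3. Consider each $(s,t)\in P$ with $w(s)=w(t)=x$ such that $s,t$ have equal heights and their cores have the same root $h$.
   - If $h$ is free, add the first pair of different arguments of $s^\circ,t^\circ$ to $P$.
   - If $h$ is AC, call $j=(s^\circ,t^\circ)$ an *$h$-test*. Its *stage* is the stage that decides $s^\circ\succ t^\circ$. At stage 1 or 3, its *pivot* $e_j$ is the greatest term with different multiplicities in the two multisets compared (the $\pi$-images, at stage 1). Add $e_j$ to $E$.

Finally, add to $E$ all least terms whose weights lie in $w(E)$.

Step 3 adds only objects lighter than $x$. Hence the members of $E$ of weight $x$ are final after step 1.

Each member of $E$ is the first component of at most one pair in step 2, and each pair produces at most one object in step 3. So each of the at most $n(1+|F|)$ terms from $U$ or step 1 starts a single chain of at most $2n+1$ objects. Therefore $|E|+|P|=O(n^2)$.

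A term is *inner* if it has active weight and is the core of a member of $E$ or of a component of a pair in $P$.

### 3.2 Fillings

Fix an AC symbol $f$. In this subsection and the next, "summand" and "test" refer to $f$. Let $I$ consist of $U$ and the inner terms with root $f$, and put $d=|I|$.

A *filling* is a finitely supported map $m$ from summands to $\mathbb N^I$. We read $m(u)_s$ as a proposed multiplicity of $u$ in $s$. For a test $j=(s,t)$, put
$$\lambda_j(v)=v_s-v_t,\qquad \delta_j(u)=\lambda_j(m(u)),\qquad \delta_j^\pi(u)=\sum_{\pi(\tilde u)=u}\delta_j(\tilde u).$$

A filling is *valid* if it satisfies the following four conditions.

**(V1)** We have $m(u)_s=m(u)_{s_1}+m(u)_{s_2}$ whenever $s,s_1,s_2\in U$ and $s=f(s_1,s_2)$. If $t\in I$ has a root other than $f$, then $m(u)_t$ is 1 for $u=t$ and 0 otherwise.

**(V2)** For each $s\in I$ with root $f$,
$$\sum_u m(u)_s\,(w(u)+w(f))=w(s)+w(f),\qquad \sum_u m(u)_s\ge2.$$

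**(V3)** For each test $j$:

- at stage 1, $\delta^\pi_j(e_j)>0$, and $\delta^\pi_j(u)=0$ for all big $u\succ e_j$;
- at stages 2 and 3, $\delta^\pi_j(u)=0$ for all big $u$;
- at stage 3, $\delta_j(e_j)>0$, and $\delta_j(u)=0$ for all $u\succ e_j$.

**(V4)** The sum $\sum_u\delta_j(u)$ is positive at stage 2 and zero at stage 3.

Conditions (V3) and (V4) say that each test is decided as before. The actual multiplicities in the multisets $\nabla_f(s)$ form a valid filling.

### 3.3 A normal form for fillings

**Proposition 6.** *There are a constant $C'$, depending only on the order, and a valid filling $m^*$ such that:*

1. *its support has polynomial size and consists of members of $E$ and least terms;*
2. *the entries of $m^*(u)$ are exponential whenever $w(u)>C'$.*

*Proof.* Write $|v|$ for the sum of the entries of a nonnegative vector $v$. Start with the filling $m$ of actual multiplicities.

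**Step A: merging.** For each $u\notin E$ that is not least, move the vector $m(u)$ to $\ell(u)$. This preserves (V1), (V2) and (V4). For KV it also preserves every $\delta_j^\pi$.

The remaining conditions in (V3) concern individual terms. Since $u$ is not a pivot, for each condition that involves the class of $u$ we have either $\delta_j(u)=0$ or $\ell(u)\prec u\prec e_j$. So $m$ remains valid.

Now, for each key, either all terms of the support with that key lie in $E$, or no term with that key lies in $E$.

**Step B: a base and two reserves.** Apply Lemma 4 to the concatenation of the vectors $m(e)$, for summands $e\in E$. Use the following forms:

- all coordinates;
- the forms $m(e)_s-m(e)_{s_1}-m(e)_{s_2}$ from (V1);
- all $\delta_j(e)$;
- for each test and key, the sum of $\delta_j(e)$ over that key.

For each form that is nonzero on $m$, select one piece on which it is nonzero. Let the *base* $a$ be the sum of the selected pieces, extended by zero outside $E$.

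Then $a\le m$, and $B=\sum_u|a(u)|$ is exponential. Each form has the same sign on $a$ as on $m$. On $m-a$, it has that sign or vanishes. In particular, $a$ satisfies (V1) and (V3).

For a least summand $u$, let $K(u)$ be the set of $v\in\mathbb N^I$ satisfying the following conditions.

- **(K0)** $v$ satisfies the additive equations of (V1), and $v_t=0$ when $\mathrm{root}(t)\ne f$.
- **(K1)** If $u$ is big and $j$ has stage 2 or 3, then $\lambda_j(v)=0$.
- **(K2)** If $u$ is big and $j$ has stage 1, or $u$ is small and $j$ has stage 3, then $\lambda_j(v)=0$ when $u\succ e_j$, and $\lambda_j(v)\ge0$ when $u=e_j$.

These sets are closed under addition. Within each class, big or small, they shrink as $u$ increases. Adding a vector of $K(u)$ to the entry of a filling at $u$ preserves (V1) and (V3).

The sum of $m-a$ over the terms with the key of $u$ lies in $K(u)$. Indeed, (K0) holds because $m$ and $a$ both satisfy (V1). The corresponding sum of $m$ satisfies (K1) and (K2) by (V3), and the sign property transfers them to $m-a$.

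Consider one class. Let $A$ be the set of weights of all summands of that class. We may assume it is nonempty, and put $x_0=\min A$. For $x\in A$, let $\ell_x$ be the smallest summand of the class with weight $x$, and put $K_x=K(\ell_x)$. A *reserve* is a finitely supported family $(V_x)_{x\in A}$ with $V_x\in K_x$.

Summing $m-a$ over the terms of the class with weight $x$ gives a reserve. Any big and small reserves define a filling: add each $V_x$ to $a(\ell_x)$. This filling always satisfies (V1) and (V3). For the reserves just constructed, it also satisfies (V2) and (V4). We now improve the two reserves separately.

**Step C: the big reserve.** Let $\alpha=x_0+w(f)$. While $V_x\neq0$ for some $x>C+p\alpha$, take the largest such $x$. Add $V_x$ to $V_{x-p\alpha}$, add $pV_x$ to $V_{x_0}$, and set $V_x$ to zero.

By Lemma 5(a) and the monotonicity of $K_x$, the result is a reserve. The weight equations in (V2) are preserved, and the numbers of summands do not decrease. Condition (V4) is preserved because of (K1). At the end, the big reserve is supported on weights bounded by a constant.

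**Step D: the support of the small reserve.** If $A$ is finite, all its elements are bounded by a constant and we are done. Suppose it is infinite. By Lemma 5(a), the gaps between consecutive elements of $A$ are bounded by a constant $\Gamma$.

Only finitely many reserves have the same values of
$$\sum_x V_x\qquad\text{and}\qquad\sum_x xV_x \tag{1}$$
as the given one, and each of them yields a valid filling. Choose one that maximizes
$$\Psi=\sum_x x^2|V_x|.$$

Split each $V_x$ into pieces by Lemma 4, using the forms of (K0) and all $\lambda_j$. The entries of the pieces are at most $\Delta=(2d)^d$. Every sum of pieces of $V_x$ lies in $K_x$.

Call $x\in A$ *remote* if $x>C$ and no pivot has its weight in $[x,x+p]$. Only polynomially many $x$ are not remote. For remote $x$, we have $x\pm p\in A$ and $K_{x+p}=K_x\subseteq K_{x-p}$.

Suppose that $V_x\ne0$ for $r$ remote weights $x$, and choose a piece $g_x$ for each. We use a pigeonhole argument in the style of [5]. If $2^r>(r\Delta+1)^d$, two different subfamilies have the same sum. Removing their intersection gives disjoint sets $X,Y$, not both empty, with
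$$\sum_{x\in X}g_x=\sum_{x\in Y}g_x.$$

Move $g_x$ from $x$ to $x+p$ for $x\in X$, and to $x-p$ for $x\in Y$. This gives a reserve and preserves (1). So does the operation with $X$ and $Y$ exchanged. The two changes in $\Psi$ add up to $2p^2\sum_{x\in X\cup Y}|g_x|>0$, contradicting maximality.

Hence $2^r\le(r\Delta+1)^d$. So $r$ is polynomial, and the reserve has polynomial support.

**Step E: the entries of the small reserve.** Let $x\in A\setminus\{x_0\}$ have neighbours $x^-<x<x^+$ in $A$. A stage-3 test $j$ *blocks* $x$ if
$$w(e_j)\le x^+\quad\text{and}\quad|\lambda_j(V_{x^+})|\le\Gamma\Delta.$$

*Claim.* If a piece $g$ occurs at least $2\Gamma$ times in $V_x$, then $\lambda_j(g)\ne0$ for some test $j$ that blocks $x$.

To prove the claim, move $x^+-x$ copies of $g$ to $x^-$, and $x-x^-$ copies to $x^+$. This preserves (1) and increases $\Psi$, by strict convexity. So the result is not a reserve. The only possible failure is that $V_{x^+}+(x-x^-)g$ violates (K2) for some stage-3 test $j$. Then $\lambda_j(g)\ne0$ and $\ell_{x^+}\succeq e_j$. Moreover, either $\lambda_j(V_{x^+})=0$, or
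$$0\le\lambda_j(V_{x^+})<(x-x^-)|\lambda_j(g)|\le\Gamma\Delta.$$
This proves the claim.

Now let $j$ block $x$. By (V2) and (V4), its two sides have the same weight and the same number of summands. By (V3), so do their big parts. Therefore
$$\sum_{y\in A}(y-x_0)\lambda_j(V_y)+\sum_{u\text{ small}}(w(u)-x_0)\lambda_j(a(u))=0. \tag{2}$$

In (2), weights above $x^+$ contribute nothing, by (K2) and by (V3) for $a$. The weight $x_0$ also contributes nothing. Put $R_x=\sum_{x_0<y<x}|V_y|$. Dividing (2) by $x-x_0$ and using $x^+-x_0\le(\Gamma+1)(x-x_0)$ gives
$$|\lambda_j(V_x)|\le(\Gamma+1)(\Gamma\Delta+B)+R_x.$$

By the sign condition of Lemma 4, at most $|\lambda_j(V_x)|$ pieces $g$ of $V_x$ have $\lambda_j(g)\ne0$. By the claim, there are at most $2\Gamma(\Delta+1)^d$ pieces on which all blocking tests vanish. There are polynomially many tests, and each piece has $|g|\le d\Delta$. Hence
$$|V_x|\le L\,(1+R_x)$$
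for an exponential $L$ that does not depend on $x$.

Thus $1+R_x$ grows by a factor of at most $L+1$ at each nonzero $V_x$. By Step D, this happens polynomially often. So every $V_x$ with $x\neq x_0$ is exponential. ∎

### 3.4 A linear system

Apply Proposition 6 to each AC symbol $f$, obtaining $m_f^*$ with a common constant $C'$. Let $E^*$ be the union of $E$ and the supports of these fillings. The members of $E^*\setminus E$ are least terms outside $E$, so their weights are inactive.

Let $D$ consist of $E^*$, the components of the pairs in $P$, the arguments of inner terms with free root, and the cores of all these terms. This set has polynomial size. A core in $D$ that is not inner is a *leaf*.

Put $\Lambda=C'+C+p|D|$. Introduce an unknown $X_x$ for each $x\in w(D)$. Introduce an unknown $m_f(u)_s$ for each entry with $u\in E^*$ and $w(u)\le C'$. All other entries of $m_f$ keep their values from $m_f^*$. Impose the following conditions.

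1. $X_x=x$ for $x\le\Lambda$. For $x>\Lambda$, require $X_x>\Lambda$ and $X_x\equiv x\pmod p$.
2. $X_x<X_y$ whenever $x<y$.
3. $X_{w(t)}=w(h)+\sum_i sc(h,i)X_{w(t_i)}$ for each inner $t=h(t_1,\dots,t_r)$ with $h$ free.
4. Each $m_f$ satisfies (V1)–(V4), with the term weights $w(u),w(s)$ in (V2) replaced by $X_{w(u)},X_{w(s)}$.
5. Each weight atom of $\varphi$ has the same truth value as under $\sigma$ when the weights $x$ are replaced by $X_x$.

This system is **linear**, because a summand with unknown multiplicity has a fixed weight. By Proposition 6, it has polynomial bit size. It is solved by $X_x=x$ and $m_f=m_f^*$. So it has a solution of polynomial bit length, which we fix.

### 3.5 Rebuilding the terms

Let $k\mapsto k'$ be the increasing bijection from the set of heights in $D$ onto an initial segment of $\mathbb N$. Define $t'$ for $t\in D$ by induction on weight.

- If $t_1\prec\dots\prec t_r$ are the leaves with key $(x,h)$, choose $t'_1\prec\dots\prec t'_r$ with key $(X_x,h)$ by Lemma 5(b).
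- If $t=h(t_1,\dots,t_r)$ is inner and $h$ is free, put $t'=h(t_1',\dots,t_r')$.
- If $t$ is inner with AC root $f$, let $t'$ be the $f$-sum containing $m_f(u)_t$ copies of $u'$ for each $u$. By (V2), each $u$ that is used has $X_{w(u)}<X_{w(t)}$, and hence $w(u)<w(t)$.
- If $t=\iota^k(t^\circ)$ with $k>0$, put $t'=\iota^{k'}((t^\circ)')$.

By induction, $t'$ has key $(X_{w(t)},\mathrm{root}(t))$. With repeated doubling for the sums, all the terms $t'$ fit in one DAG of polynomial size.

**Lemma 7.** *We have $s'\succ t'$ whenever $(s,t)\in P$, or $s,t\in E^*$ and $s\succ t$.*

*Proof.* Use induction on $w(s)$. The case of different weights is clear, so let $w(s)=w(t)=x$. If $x$ is active, all members of $E^*$ of weight $x$ lie in $E$. By transitivity and step 2 of §3.1, we may then assume $(s,t)\in P$.

If the heights or the roots of the cores differ, the comparison is preserved by construction. Otherwise we must show $(s^\circ)'\succ(t^\circ)'$.

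If $x$ is inactive, the cores are leaves with the same key, and their order was preserved.

If $x$ is active, the cores are inner. For a free root, the first pair of different arguments lies in $P$, so the induction hypothesis applies to it. The earlier arguments remain equal.

For an AC root, $(s^\circ,t^\circ)$ is a test. Its pivot and the summands used on both sides are members of $E^*$ lighter than $x$. On such terms, $u\mapsto u'$ is strictly increasing by induction. It also preserves roots, and both equality and order of keys. So (V3) and (V4) give $(s^\circ)'\succ(t^\circ)'$ at the same stage. ∎

Finally, suppose that $t=h(t_1,\dots,t_r)$ and that all these terms lie in $U$. Then $t'=h(t_1',\dots,t_r')$. For AC symbols this follows from (V1). For $\iota$ it holds because consecutive integers $k,k+1$ that occur as heights are sent to consecutive integers. For other symbols it is the definition.

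Put $\sigma'(z)=\sigma(z)'$ for each variable $z$. A subterm of $\varphi$ with value $t$ under $\sigma$ then has value $t'$ under $\sigma'$. By Lemma 7, totality and condition 5, every atom keeps its truth value. So $\sigma'$ is a solution of polynomial DAG size, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Prequadratic satisfiability is in NEXPTIME by [7]. For hardness, the new ingredient is §4.1, which forces *exact* multiplication using only upper bounds on products. Sections 4.2 and 4.3 adapt techniques of Bertoni, Mauri and Sabadini [3] and of Manders and Adleman [12]. A related NEXPTIME lower bound, for linear arithmetic with divisibility, appears in [2]; we do not use it.

### 4.1 Exact multiplication

Let $A_0=1$ and $A_{i+1}=A_i(A_i+1)$. The numbers $A_i+1$ form Sylvester's sequence. Telescoping $1/A_i=1/(A_i+1)+1/A_{i+1}$ gives
$$\sum_{i<r}\frac1{A_i+1}+\frac1{A_r}=1. \tag{3}$$

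Consider the following system, where $i<r$:
$$a_0=1,\qquad a_{i+1}\le a_i(a_i+1),\qquad u\ge1,$$
$$u\le(a_i+1)z_i,\qquad u\le a_rz_r,\qquad z_0+\dots+z_r\le u.$$
It is prequadratic once the terms $a_i+1$ are named by variables. It has the solution $a_i=A_i$, $u=A_r$, $z_i=A_r/(A_i+1)$, $z_r=1$.

Every solution satisfies $a_i\le A_i$ and $\sum_{i<r}1/(a_i+1)+1/a_r\le1$. By (3), this forces $a_i=A_i$ for all $i\le r$.

For $r\ge2$, both $M=a_{r-1}\ge2^{2^{r-2}}$ and $M^2=a_r-a_{r-1}$ are therefore available as linear expressions. The relation "$x=yz$ and $y,z\le M$" is expressed by
$$y+\bar y=z+\bar z=M,\qquad x+x_1+x_2+x_3=M^2,$$
$$x\le yz,\quad x_1\le y\bar z,\quad x_2\le\bar yz,\quad x_3\le\bar y\bar z.$$
Indeed, the four products add up to $M^2$, so all four inequalities must be tight.

It therefore suffices to reduce any NEXPTIME language to systems of linear constraints and equations $x=yz$, such that yes-instances have solutions bounded by $2^{2^{\mathrm{poly}}}$ and no-instances have no solutions.

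### 4.2 Short programs for long numbers

A *program* is a straight-line program over $\mathbb N$ with $1,+,-,\times$, div and mod. Each instruction can be written with linear constraints and exact products. A program of length $l$ without inputs produces only values at most $2^{2^l}$.

For a quantified Boolean formula $\psi(v_0,\dots,v_{k-1})$ with $k\ge1$, put $N=2^k$ and
$$T_\psi(z)=\sum_{i<N}\psi(i)z^i,$$
where $\psi(i)\in\{0,1\}$ is the value of $\psi$ on the bits of $i$.

**Lemma 8.** *A program for $T_\psi(2)$ can be constructed in polynomial time.*

*Proof.* We construct a program that computes $T_\psi(b)$ from an input $b\ge3$. This suffices, because $T_\psi(2)=T_\psi(4^N)\bmod(4^N-2)$.

Assume that $\psi$ is built with $\neg,\wedge,\forall$. For variables and negation, use
$$T_{v_i}(b)=b^{2^i}\prod_{j\ne i}(1+b^{2^j}),\qquad T_{\neg\chi}(b)=\prod_j(1+b^{2^j})-T_\chi(b).$$

For polynomials $P,Q$ of degree below $N$ with coefficients in $\{0,1\}$, let $P\odot Q$ be the coefficientwise product. Then
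$$(P\odot Q)(b)=\Big(P(b^{N+1})\,Q(b^{N^2-N})\bmod(b^{N^2}-1)\Big)\bmod b^N. \tag{4}$$
To see this, note that the exponent arising from the pair $(i,j)$ is congruent to $i+N((i-j)\bmod N)$ modulo $N^2$. These residues are distinct, and they are below $N$ exactly when $i=j$. The sum of the corresponding powers of $b$ is less than $b^{N^2}-1$. Formula (4) handles conjunction.

If $\psi=\forall v_k\,\chi$, write $T_\chi=P+z^NQ$, so that $T_\psi=P\odot Q$. At any point $b'\geq 2$, the values of $P$ and $Q$ are the remainder and quotient of $T_\chi(b')$ by $(b')^N$. Formula (4) needs two such points $b'\le b^{N^2}$. Both values come from one recursive call at $\hat b=b^{4N^3}$, because
$$T_\chi(b')=T_\chi(\hat b)\bmod(\hat b-b').$$

Each subformula is called once, and all powers are obtained by repeated squaring. ∎

Polynomial-space predicates translate in polynomial time into quantified Boolean formulas. Hence we can construct a program for any exponentially long number whose bits are computable in polynomial space.

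### 4.3 The reduction

Fix a NEXPTIME language. By padding and the logspace NP-completeness of Subset Sum, each input yields an equivalent, exponentially long instance $(s_1,\dots,s_m;T)$ whose bits are computable in polynomial space.

Let $K=1+\sum s_i$, and let $e$ be the bit length of $2mK$. Let $q_i=p_i^e$, where $p_i$ is the $i$-th prime. Let $b_i$ be the least integer that is at least $s_iq_i/K$ and not divisible by $p_i$. Define
$$G=\prod_iq_i,\qquad\theta_i=b_iG/q_i,\qquad H=\sum_i\theta_i.$$

For a set $J$ of indices, write $s_J$ and $\theta_J$ for the corresponding sums. Since $0\le Kb_i/q_i-s_i<2K/q_i\le1/m$, we have
$$s_J\le K\theta_J/G<s_J+1.$$
In particular, $H<G$.

The numbers $\theta_J$ are exactly the $x\in[0,H]$ with $G\mid x(H-x)$. Each $\theta_J$ has this property, because $q_i$ divides every $\theta_k$ with $k\ne i$. Conversely, let $x$ have it. Since $p_i\nmid H$, each $q_i$ divides exactly one of $x$ and $H-x$. For $J=\{i:q_i\mid H-x\}$, we get $x\equiv\theta_J\pmod G$, and hence $x=\theta_J$.

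So the instance is positive if and only if
$$\exists x\le H:\quad G\mid x(H-x)\ \text{ and }\ TG\le Kx<(T+1)G. \tag{5}$$

Listing the first $m$ primes, iterated addition, iterated multiplication and division all take space logarithmic in the length of the instance (see [9] for the last two). The bits of $G,H,K,T$ are therefore computable in space polynomial in the original input.

By §4.2, these four numbers have short programs. Together with (5), the programs give the system required in §4.1. This proves NEXPTIME-hardness. By the nondeterministic time hierarchy theorem, the problem is not in NP.

### 4.4 Two subsorts

Take an AC symbol $+$ of weight 0, and unary symbols $\mathsf k,\mathsf g,\mathsf h$ and a constant $\mathsf c$ of weight 1. All coefficients are 1, and the precedence is $+>\mathsf k>\mathsf g>\mathsf h>\mathsf c$. Let $\mathsf G$ be the sort of terms whose summands all have root $\mathsf g$, and define $\mathsf H$ likewise for $\mathsf h$.

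Write $\#s$ for the number of summands of $s$. Then $\#s\ge\#t$ holds exactly when there are $v,v'$ such that
$$s+s+\mathsf g(v)+\mathsf c\ \succ\ t+t+\mathsf g(v')$$
and the two sides have equal weight. Indeed, this comparison is decided at stage 2.

Represent each arithmetic unknown by the weight of a variable minus 1. We claim that $X\le YZ$ holds exactly when $X=0$ or there are terms $s\in\mathsf G$, $t\in\mathsf H$, $r$ and $u$ with
$$w(r)=Y,\quad w(u)=Z,\quad w(s)=w(t)\ge X+2Y,\quad\#s=\#t\le\#r,$$
$$s+\mathsf k(\mathsf g(u))\succ t+\mathsf k(\mathsf h(u)),\qquad t+\mathsf k(\mathsf g(u))\succ s+\mathsf k(\mathsf h(u)).$$

Suppose such terms exist. Both comparisons are decided at stage 3, and $s,t$ have no common summand. If the greatest summand of $s+t$ had weight above $Z+2$, one comparison would fail. Since $\#s\le\#r\le Y$, we obtain $X+2Y\le Y(Z+2)$.

Conversely, suppose $0<X\le YZ$. Take for $r,s,t$ the sums of $Y$ copies of $\mathsf c$, $\mathsf g^{Z+1}(\mathsf c)$ and $\mathsf h^{Z+1}(\mathsf c)$ respectively, and take any $u$ of weight $Z$.

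Thus prequadratic satisfiability reduces to constraints with these two sorts. Theorem 2 is proved. ∎

Theorem 2 also shows that consistency of XML specifications with primary multi-attribute keys and unary foreign keys is NEXPTIME-complete. Arenas, Fan and Libkin [1] proved that problem polynomially equivalent to prequadratic satisfiability.

## 5. Proof of Theorem 3

In Steinbach's order, the precedence may be partial and AC symbols must be minimal. Terms of equal weight with the same AC root are compared by the multiset extension on their summands. Orientability asks for a precedence and admissible weights under which every rule of a given system decreases.

Membership in NP follows as in [16, §6]. Fixing the outcomes of all weight comparisons between subterms, and which symbol weights vanish, gives a linear system. So weights of polynomial bit length suffice, and the order can then be evaluated in polynomial time.

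For hardness we reduce from Betweenness, which is NP-complete [13]. An instance is a set of triples $(a,b,c)$. It asks for a linear order in which, for each triple, $b$ lies strictly between $a$ and $c$.

Regard the elements as constants, and let $o$ be one of them. Add a free binary symbol $g$, a unary symbol $h$ and an AC symbol $+$. Take the rule
$$g(h(o),o)\to h(g(o,o)),$$
and, for each triple, the rule
$$h(g(a,b))+h(g(b,c))\ \to\ g(h(a),c)+g(h(b),b).$$

The two sides of each rule always have equal weight. The first rule decreases exactly when $g>h$. Given $g>h$, a left summand of a triple rule exceeds a right summand exactly when it is strictly heavier. No left summand equals a right summand. So the triple rule decreases exactly when
$$w(b)+\max(w(a),w(c))>\max(w(a)+w(c),\,2w(b)).$$
This says that $w(b)$ lies strictly between $w(a)$ and $w(c)$.

An orientation therefore yields a solution of Betweenness, by sorting the constants by weight. Conversely, given a solution, use the positions $1,2,\dots$ as weights of the constants, give $g,h,+$ weight 1, and choose a precedence with $g>h$ and $+$ least. ∎
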